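\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Entropy decay for the linear Boltzmann equation in a confining potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the relative entropy of the spatially inhomogeneous linear Boltzmann equation decays exponentially, uniformly over all data of finite entropy. The confining potential $V$ is only assumed to have a Hessian bounded from below. For Maxwellian kernels, the decay holds if and only if $e^{-V}$ satisfies a logarithmic Sobolev inequality, and the rate is explicit and independent of the dimension. For hard potentials of exponent $\gamma$, it holds if and only if $V$ grows at least like $|x|^{2+\gamma}$. In particular it fails for hard spheres in a harmonic trap. On the torus it always holds. The proof combines the entropy dissipation inequality of Bisi, Ca\~nizo and Lods with a virial inequality in the Wasserstein space.
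\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem and main result}

Particles that move in an external potential and collide with a background gas at equilibrium are described by the linear Boltzmann equation
\begin{equation}\label{eq:main}
\partial_t f+v\cdot\nabla_x f-\nabla V\cdot\nabla_v f=\LL f,
\qquad x\in\Omega,\quad v\in\R^d .
\end{equation}
Here $d\ge2$, and $\Omega$ is $\R^d$ or the torus $\T^d$. We assume throughout that
\begin{equation}\label{eq:V}
V\in C^2(\Omega),\qquad \int_\Omega e^{-V}\dd x=1,\qquad
\nabla^2V\ge-K\,\mathrm{Id}\quad\text{for some }K\ge0 .
\end{equation}
We set $\pi=e^{-V}$ and denote by $M$ the standard Maxwellian. The equilibrium of \eqref{eq:main} is $\mu(x,v)=\pi(x)M(v)$. The collision operator acts on the velocity only:
\[
\LL g(v)=\int_{\R^d}\int_{\mathbb S^{d-1}}B(|q|,\xi)\big(g(v')M(v_*')-g(v)M(v_*)\big)\dd n\dd v_*,
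\]
where $q=v-v_*$, $\xi=|q\cdot n|/|q|$, $v'=v-(q\cdot n)n$ and $v_*'=v_*+(q\cdot n)n$. We consider the nonnegative kernels
\begin{equation}\label{eq:B}
B=|q|^\gamma b(\xi),\qquad 0\le\gamma\le2,\qquad 0<\int_{\mathbb S^{d-1}}b(\xi)\dd n<\infty .
\end{equation}
When $\gamma>0$ we also require $b(\xi)\ge b_0\xi^{d-2}$ for some $b_0>0$. The kernel is called \emph{Maxwellian} if $\gamma=0$. \emph{Hard spheres} in dimension $d\ge3$ correspond to $B=|q\cdot n|$, so that $\gamma=1$. We write
\[
p=2+\gamma,\qquad \lambda_b=\int_{\mathbb S^{d-1}}\xi^2b(\xi)\dd n .
\]

Let $H(f|g)=\int f\log(f/g)$ be the relative entropy. The measure $\mathrm d\mathfrak m=BM(v)M(v_*)\dd n\dd v_*\dd v$ is invariant under collisions. The entropy dissipation of a probability density $g$ on $\R^d$ is
\[
D(g)=\frac12\int(k-k')(\log k-\log k')\dd\mathfrak m,
\qquad k=\frac gM(v),\quad k'=\frac gM(v').
\]
Bisi, Ca\~nizo and Lods proved the following inequality, which settles the question of entropy decay when there is no space variable.

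\begin{theo}[{\cite[Theorem 1.1]{BCL}}]\label{th:BCL}
There is $\lambda=\lambda(B)>0$ such that $D(g)\ge\lambda H(g|M)$ for every probability density $g$ on $\R^d$. If $\gamma=0$ one can take $\lambda=\lambda_b$.
\end{theo}

The statement in \cite{BCL} concerns normalized kernels. The form above follows because $D$ is linear and monotone in $B$. From now on $\lambda$ denotes this constant, with $\lambda=\lambda_b$ if $\gamma=0$.

No such inequality can hold for \eqref{eq:main}, since the dissipation vanishes on every density $\rho(x)M(v)$. The substitute is \emph{entropic hypocoercivity}: the existence of $C,\Lambda>0$ such that
\begin{equation}\label{eq:ED}
H(f_t|\mu)\le Ce^{-\Lambda t}H(f_0|\mu)
\qquad\text{for all $t\ge0$ and all probability densities $f_0$.}
\end{equation}
Recall that $\pi$ satisfies a logarithmic Sobolev inequality with constant $\alpha>0$ if, for all probability densities $\rho$,
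\begin{equation}\label{eq:LSI}
2\alpha H(\rho|\pi)\le I(\rho|\pi):=\int_\Omega\rho\,\Big|\nabla\log\frac\rho\pi\Big|^2\dd x .
\end{equation}
Our main result characterizes \eqref{eq:ED}.

\begin{theo}\label{th:main}
Assume \eqref{eq:V} and \eqref{eq:B}.
\begin{enumerate}
\item Let $\gamma=0$. Then \eqref{eq:ED} holds if and only if \eqref{eq:LSI} holds for some $\alpha>0$. In that case one can take
\begin{equation}\label{eq:rate}
C=2,\qquad \Lambda=10^{-5}\,\frac{\alpha\lambda}{\lambda^2+K+\alpha}.
\end{equation}
\item Let $\gamma>0$ and $\Omega=\R^d$. Then \eqref{eq:ED} holds if and only if
\begin{equation}\label{eq:growth}
\liminf_{|x|\to\infty}\frac{V(x)}{|x|^{2+\gamma}}>0 .
\end{equation}
\item If $\Omega=\T^d$, then \eqref{eq:ED} holds for every $V$ and every $\gamma$.
\end{enumerate}
\end{theo}

Neither convexity of $V$ nor an upper bound on its Hessian is needed. When $\gamma>0$ the constants depend on $d$, $B$ and $V$.

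\begin{nb}
The order of \eqref{eq:rate} is optimal for convex potentials. If $V=\alpha|x|^2/2+\text{const}$, the mean position solves $\bar x''+\lambda\bar x'+\alpha\bar x=0$, and $H(f_t|\mu)\ge\alpha|\bar x|^2/2$. Hence $\Lambda\le5\alpha\lambda/(\lambda^2+\alpha)$.
\end{nb}

\begin{nb}
In Theorem \ref{th:BCL} a larger kernel can only help. With a space variable this is no longer so: a harmonic trap suffices for Maxwell molecules, whereas hard spheres need a cubic one. The heuristic reason is that a fast particle feels a friction of order $|v|^{1+\gamma}$. In the potential $|x|^s$ it therefore falls with speed $|x|^{(s-1)/(1+\gamma)}$. It halves its energy in a bounded time only if $s\ge2+\gamma$.
\end{nb}

\subsection{Link to earlier work on hypocoercivity}

For linear collisional equations, exponential decay in weighted Hilbert spaces goes back to H\'erau \cite{He}, Mouhot and Neumann \cite{MN}, and Dolbeault, Mouhot and Schmeiser \cite{DMS}. Ca\~nizo, Cao, Evans and Yolda\c s \cite{CCEY} treated \eqref{eq:main} in weighted total variation. The exponent $2+\gamma$ already appears in their drift condition, as a sufficient assumption. These results do not give \eqref{eq:ED}. The equation has no smoothing effect, and those norms are not comparable to the entropy.

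In entropy, Villani \cite{V09} treated the kinetic Fokker--Planck equation with a bounded Hessian. For the relaxation operator $g\mapsto M\int g-g$, decay was proved by Evans \cite{Ev} on the torus and by Monmarch\'e \cite{Mo} for nearly quadratic potentials. Both need data of finite Fisher information.

The closest work is more recent. Lu \cite{Lu} obtained the sharp rate for the kinetic Fokker--Planck equation with a convex potential satisfying \eqref{eq:LSI}. He corrects the entropy by a term built from the Brenier map towards $\pi$. Monmarch\'e and Wang \cite{MW} extended this to the relaxation operator. They also showed that exponential entropy decay fails for the bouncy particle and zig-zag processes.

To our knowledge, \eqref{eq:ED} was open for Boltzmann's own operator, even on the torus, and no necessary and sufficient condition on $V$ was known.

\subsection{Method of proof}

The idea of \cite{BCL} is to bound the dissipation from below by the entropy lost in one step of a contracting operator. For a Maxwellian kernel this operator is the gain part of $\LL$, which contracts entropy by the Shannon--Stam type inequalities of \cite{V98,MT}. Hard potentials are then reached by comparison.

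We use the resulting Theorem \ref{th:BCL} in the velocity variable. Our argument in the space variable has a similar shape. The contracting step is now a short run of the Fokker--Planck flow, which takes the spatial density $\rho_0$ to a density $\nu$. We show that the entropy dissipated by \eqref{eq:main} in a fixed time dominates the entropy lost in this step. The link is the inequality
\[
\frac{\mathrm d^2}{\mathrm dt^2}\frac{W_2^2(\rho_t,\nu)}2
\le 2H(f_t|\rho_tM)-H(\rho_t|\pi)+H(\nu|\pi)+K\frac{W_2^2(\rho_t,\nu)}2+\text{friction},
\]
where $W_2$ is the Wasserstein distance. If little entropy is dissipated, then Theorem \ref{th:BCL} makes $H(f_t|\rho_tM)$ small and $\rho_t$ hardly moves. This is incompatible with the negative term $H(\nu|\pi)-H(\rho_t|\pi)$.

For $\nu=\pi$ and $K=0$, the computation behind this inequality is the one of Lu \cite{Lu}. Second derivatives of $W_2^2$ were used earlier for damped Euler equations by Carrillo, Choi and Tse \cite{CCT}. We prove the inequality for weak solutions, by finite differences. Choosing $\nu$ close to $\rho_0$ is what removes the convexity assumption.

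For hard potentials the friction is superlinear. We control it through two comparisons: one between friction and dissipation, and one between the $L^p$ and $L^2$ costs of a Brenier map.

\subsection{Structure of the paper}

Section \ref{sec:max} treats Maxwellian kernels and Section \ref{sec:hard} hard potentials. Section \ref{sec:appl} applies these estimates to \eqref{eq:main}, to a nonlinear equation and to a particle system. Section \ref{sec:nec} proves that the conditions on $V$ are necessary. Solutions are constructed in Appendix \ref{sec:app}.

\section{Estimates for Maxwellian collision kernels}\label{sec:max}

To a density $f_t(x,v)$ we associate its moments and its local velocity distribution,
\[
(\rho,j,P)=\int(1,v,v\otimes v)f\dd v,\qquad g_{t,x}=\frac{f_t(x,\cdot)}{\rho_t(x)} .
\]
The mean of $g_{t,x}$ is $u=j/\rho$ and its covariance is $\Sigma=P/\rho-u\otimes u$. We split the entropy as
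\[
H(t):=H(f_t|\mu)=H_x(t)+H_v(t),\qquad H_x=H(\rho_t|\pi),\qquad H_v=\int\rho_tH(g_{t,x}|M)\dd x .
\]
Gaussians maximize entropy at fixed covariance, so
\begin{equation}\label{eq:gauss}
|u|^2+\big(\tr\Sigma-d-\log\det\Sigma\big)\le2H(g_{t,x}|M),
\end{equation}
and the term in brackets is nonnegative.

The \emph{friction} of a velocity distribution is $F(g)=\int k\,(v'-v)\dd\mathfrak m=\int v\LL g\dd v$. If $\gamma=0$, then $\int b(\xi)(q\cdot n)n\dd n=\lambda q$ by symmetry, and hence
\begin{equation}\label{eq:Fmax}
F(g)=-\lambda\int v\,g\dd v .
\end{equation}
We write $F=F(g_{t,x})$ and $\DD(t)=\int\rho_tD(g_{t,x})\dd x$. Theorem \ref{th:BCL} gives $\DD\ge\lambda H_v$. We set $\jp x=(1+|x|^2)^{1/2}$ on $\R^d$ and $\jp x=1$ on $\T^d$.

\begin{defi}\label{def}
An \emph{entropy solution} is a curve of probability densities $f\in C([0,\infty);L^1)$ with $H(0)<\infty$ such that:
\begin{enumerate}
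\item[(a)] $\partial_t\rho+\nabla\cdot j=0$ and $\partial_tj+\nabla\cdot P=\rho(F-\nabla V)$ in the sense of distributions;
\item[(b)] $H(t)+\int_s^t\DD(r)\dd r\le H(s)$ for all $0\le s\le t$;
\item[(c)] $\jp x\rho\,(|F|+|\nabla V|)\in L^1((0,T)\times\Omega)$ for all $T>0$.
\end{enumerate}
\end{defi}

\begin{theo}\label{th:max}
Assume $\gamma=0$ and \eqref{eq:LSI}. Every entropy solution satisfies $H(t)\le2e^{-\Lambda t}H(0)$, with $\Lambda$ given by \eqref{eq:rate}.
\end{theo}

The proof rests on two lemmas, which hold for every $\gamma$. We assume \eqref{eq:LSI} in the rest of this section. Then $\pi$ has Gaussian tails, so the second moments of an entropy solution are bounded in time.

We use the following standard facts on densities $\rho,\nu$ with finite second moments; see \cite{AGS,Mc,OV,VOT}.

\begin{enumerate}
\item[(T1)] There is a convex $\varphi$ whose gradient, unique $\rho$-a.e., transports $\rho$ optimally onto $\nu$. The functions $\psi=|x|^2/2-\varphi$ and $\chi=|y|^2/2-\varphi^*$ satisfy
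\[
\psi(x)+\chi(y)\le\tfrac12|x-y|^2,\qquad \tfrac12W_2^2(\rho,\nu)=\int\psi\rho+\int\chi\nu .
\]
\item[(T2)] Let $A$ be the absolutely continuous part of the nonnegative measure $\nabla^2\varphi$. Then $\rho=\nu(\nabla\varphi)\det A$ holds $\rho$-a.e.
\item[(T3)] If $\partial_t\rho+\nabla\cdot(\rho u)=0$, then $W_2(\rho_s,\rho_t)\le\int_s^t\|u\|_{L^2(\rho_r)}\dd r$.
\item[(T4)] Let $W=W_2(\rho,\nu)$, and let $\sigma$ be the image of $\rho$ under $x\mapsto(x+\nabla\varphi(x))/2$. Under \eqref{eq:V},
\[
H(\sigma|\pi)\le\frac{H(\rho|\pi)+H(\nu|\pi)}2+\frac K8W^2,\qquad
H(\rho|\pi)\le H(\nu|\pi)+W\sqrt{I(\rho|\pi)}+\frac K2W^2 .
\]
\item[(T5)] Let $\nu_\tau$ solve $\partial_\tau\nu=\Delta\nu+\nabla\cdot(\nu\nabla V)$ with $\nu_0=\rho$ and $H(\rho|\pi)<\infty$. Under \eqref{eq:V} and \eqref{eq:LSI},
\[
H(\nu_\tau|\pi)\le e^{-2\alpha\tau}H(\rho|\pi),\qquad
W_2^2(\rho,\nu_\tau)\le\tau\big(H(\rho|\pi)-H(\nu_\tau|\pi)\big).
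\]
\end{enumerate}

If $\nu$ is supported in a ball $B_R$, we take $\varphi$ to be $R$-Lipschitz with $\varphi(0)=0$. These potentials are stable in the following sense. If $\rho_i\to\rho$ in $L^1$, a subsequence of the $\varphi_i$ converges locally uniformly to some $\varphi$. By convexity, $\nabla\varphi_i(x_i)\to\nabla\varphi(x)$ whenever $x_i\to x$ and $\varphi$ is differentiable at $x$. Hence $\varphi$ is a potential for $\rho$.

On the torus, the same facts hold with $\varphi$ convex on $\R^d$ and with $\psi$ periodic and uniformly Lipschitz \cite{CE}. All formulas below are then read on lifts to $\R^d$.

\begin{lemme}[Virial inequality]\label{lem:virial}
Let $f$ be an entropy solution, and let $\nu$ be a compactly supported probability density with $H(\nu|\pi)<\infty$. Let $\varphi_t$ be a potential from $\rho_t$ to $\nu$, and set
\[
w(t)=\tfrac12W_2^2(\rho_t,\nu),\qquad \mathcal R(t)=\int\rho_t\,F\cdot(x-\nabla\varphi_t)\dd x .
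\]
Then, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{eq:virial}
w''\le2H_v-H_x+H(\nu|\pi)+Kw+\mathcal R .
\end{equation}
\end{lemme}

\begin{proof}
\emph{Step 1: second differences.} Put $G=\rho(F-\nabla V)$. For smooth $\theta$ with bounded Hessian, let $\mathcal A_t(\theta)=\int(P_t:\nabla^2\theta+G_t\cdot\nabla\theta)\dd x$. For $0<s<t$, property (a) gives
\begin{equation}\label{eq:taylor}
\int\theta\rho_{t\pm s}=\int\theta\rho_t\pm s\int j_t\cdot\nabla\theta+\int_0^s(s-r)\mathcal A_{t\pm r}(\theta)\dd r .
\end{equation}
For compactly supported $\theta$ this holds because $\rho$ and $j$ are continuous in time with values in $L^1$. The general case follows by truncation, using (c) and the second moments.

Let $Z$ be a centred random vector with a smooth, compactly supported density, and let $X$ be independent of $Z$ with law $\rho_t$. For $\eps>0$, let $\rho^\eps_t$ be the density of $X^\eps=X+\eps Z$. Write $\bar\theta(x)=\E\theta(x+\eps Z)$ and $w_\eps=\frac12W_2^2(\rho^\eps_t,\nu)$. Let $Y$ be the image of $X^\eps$ under the optimal map onto $\nu$, and let $(\varphi_\pm,\psi_\pm,\chi_\pm)$ be potentials from $\rho^\eps_{t\pm s}$ to $\nu$.

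With $u=u(t,X)$, the parallelogram law and (T1) give
\[
|X^\eps-Y|^2+s^2|u|^2\ge\sum_\pm\big(\psi_\pm(X^\eps\pm su)+\chi_\pm(Y)\big).
\]
We take expectations and use $w_\eps(t\pm s)=\int\bar\psi_\pm\rho_{t\pm s}+\int\chi_\pm\nu$. This yields
\[
w_\eps(t+s)+w_\eps(t-s)-2w_\eps(t)\le s^2\int\rho_t|u|^2+\sum_\pm\Big(\int\bar\psi_\pm\rho_{t\pm s}-\int\bar\psi_\pm(x\pm su)\rho_t\Big).
\]
By \eqref{eq:taylor} and Taylor's formula the first order terms cancel, and each bracket equals
\begin{equation}\label{eq:bracket}
\int_0^s(s-r)\Big(\mathcal A_{t\pm r}(\bar\psi_\pm)-\int\rho_t\,\nabla^2\bar\psi_\pm(x\pm ru):u\otimes u\dd x\Big)\dd r .
\end{equation}

\emph{Step 2: the limit $s\to0$.} We have $|\nabla\bar\psi_\pm|\le C\jp x$, and $\nabla^2\bar\psi_\pm$ is bounded and Lipschitz. The constants depend only on $\eps$, $Z$ and the support of $\nu$. Let $t$ be a Lebesgue point of the map $t\mapsto(P_t,\jp xG_t)$, which takes values in $L^1(\Omega)$.

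Any sequence $s\to0$ has a subsequence along which $\varphi_+$ and $\varphi_-$ converge to potentials from $\rho^\eps_t$ to $\nu$. The derivatives of $\bar\psi_\pm$ then converge pointwise. By dominated convergence, \eqref{eq:bracket} divided by $s^2$ tends to
\[
\frac12\int\big(\rho\,\Sigma:\nabla^2\bar\psi+G\cdot\nabla\bar\psi\big)\dd x,
\]
where $\psi$ corresponds to the limiting potential.

For any such $\psi$ we have $\nabla\bar\psi(X)=X-\E[Y|X]$ and $\nabla^2\bar\psi(X)\le\mathrm{Id}-\E[A(X^\eps)|X]$. We now use the two inequalities
\begin{align*}
\Sigma:(\mathrm{Id}-A)&\le(\tr\Sigma-d-\log\det\Sigma)-\log\det A,\\
-\nabla V(X)\cdot(X-Y)&\le V(Y)-V(X)+\tfrac K2|X-Y|^2 .
\end{align*}
The first follows from $\tr(\Sigma A)\ge d+\log\det(\Sigma A)$, and the second from \eqref{eq:V}. Put $S(\rho)=-\int\rho\log\rho$. By (T2), $-\E\log\det A(X^\eps)=S(\rho^\eps_t)-S(\nu)$. Together with \eqref{eq:gauss}, this shows that for almost every $t$
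\[
\limsup_{s\to0}\frac{w_\eps(t+s)+w_\eps(t-s)-2w_\eps(t)}{s^2}\le r_\eps(t),
\]
where
\[
r_\eps=2H_v+S(\rho_t^\eps)-\int V\rho_t+H(\nu|\pi)+\tfrac K2\E|X-Y|^2+\E\big[F(t,X)\cdot(X-Y)\big].
\]
Here $V\rho$ is integrable on $(0,T)\times\Omega$ by (c). Indeed, on $\R^d$ assumption \eqref{eq:V} implies $-C\jp x^2\le V\le x\cdot\nabla V+C\jp x^2$.

\emph{Step 3: conclusion.} Let $m(t)=\int(|P_t|+\jp x|G_t|)\dd x$, which is locally integrable. By \eqref{eq:bracket}, the second difference quotient is at most $C\big(m(t)+s^{-1}\int_{t-s}^{t+s}m\big)$. This majorant converges in $L^1_{\rm loc}$ as $s\to0$. Fatou's lemma therefore gives $w_\eps''\le r_\eps$ in distributions.

Now let $\eps\to0$. Then $w_\eps\to w$ uniformly. By stability of the potentials, $Y\to\nabla\varphi_t(X)$ in probability, and $|X-Y|\le C\jp X$. Moreover $S(\rho_t^\eps)$ is bounded above in terms of the second moment, and $\limsup_{\eps\to0} S(\rho_t^\eps)\le S(\rho_t)$. Since $S(\rho_t)-\int V\rho_t=-H_x$, a second application of Fatou's lemma gives \eqref{eq:virial}.
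\end{proof}

We now choose $\nu$ and integrate in time. Fix
\[
T=\frac1{4\sqrt{K+\alpha}},\qquad \omega(t)=\frac{6t(T-t)}{T^3}.
\]
Note that $\int_0^T\omega=1$ and $\omega\le3/(2T)$.

\begin{lemme}\label{lem:window}
Let $f$ be an entropy solution with $h=H(0)>0$. Put $\Delta=H(0)-H(T)$ and $\Delta'=\Delta/(\lambda T)$. There is a compactly supported probability density $\nu$ such that $\delta=h-H(\nu|\pi)$ satisfies $\delta\ge\alpha T^2h/2$ and
\begin{gather}
\int_0^T\|u\|_{L^2(\rho_t)}\dd t\le T\sqrt{2\Delta'},\qquad
\sup_{t\le T}W_2(\rho_t,\nu)\le T\big(\sqrt{2\delta}+\sqrt{2\Delta'}\big),\label{eq:W}\\
\frac34\,\delta\le\Delta+1200\,\Delta'+\int_0^T\omega\,\mathcal R\dd t .\label{eq:window}
\end{gather}
\end{lemme}

\begin{proof}
Apply (T5) to $\rho_0$ with $\tau=T^2$, and put $\delta_0=h-H(\nu_\tau|\pi)$. Since $H(\rho_0|\pi)\le h$, we get
\[
\delta_0\ge(1-e^{-2\alpha T^2})h\ge\alpha T^2h,\qquad W_2^2(\rho_0,\nu_\tau)\le T^2\delta_0 .
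\]
Let $\nu$ be $\nu_\tau$ conditioned on a large ball. As the radius grows, the entropy and the distance to $\rho_0$ converge. We may therefore assume that $\delta\ge\alpha T^2h/2$ and $W_2^2(\rho_0,\nu)\le2T^2\delta$.

Theorem \ref{th:BCL} and (b) give $\int_0^TH_v\le T\Delta'$. By \eqref{eq:gauss}, $\|u\|^2_{L^2(\rho_t)}\le2H_v$. The first bound in \eqref{eq:W} follows by Cauchy--Schwarz, and the second by (T3). Call their right-hand sides $\eta$ and $\overline W$. The oscillation of $w$ on $[0,T]$ is then at most $\eta\overline W$.

On $[0,T]$ we have $-H_x=H_v-H(t)\le H_v+\Delta-h$. So \eqref{eq:virial} gives
\[
w''\le r:=3H_v+\Delta-\delta+\tfrac K2\overline W^2+\mathcal R .
\]
Consider $\ell(y)=6T^{-2}(y(0)+y(T))-12T^{-3}\int_0^Ty$. It equals $\int_0^T\omega y''$ for $y\in W^{2,1}(0,T)$, and it is nonpositive for continuous concave $y$. Subtracting from $w$ a second primitive of $r$ leaves a concave function. Hence
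\[
-\frac{12\,\eta\overline W}{T^2}\le\ell(w)\le\int_0^T\omega r
\le\frac92\Delta'+\Delta-\delta+\frac K2\overline W^2+\int_0^T\omega\mathcal R .
\]
Finally, $\frac K2\overline W^2\le(\delta+\Delta')/8$ by the choice of $T$, and
\[
12\,\eta\overline W/T^2=24\sqrt{\delta\Delta'}+24\Delta'\le\delta/8+1176\Delta' .
\]
This proves \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
We may assume $h>0$. By \eqref{eq:Fmax}, $\mathcal R\le\lambda\|u\|_{L^2(\rho_t)}W_2(\rho_t,\nu)$. Then \eqref{eq:W} gives
\[
\int_0^T\omega\mathcal R\le3\lambda T\big(\sqrt{\delta\Delta'}+\Delta'\big)\le\frac\delta4+9\lambda T\Delta+3\Delta .
\]
Inserting this in \eqref{eq:window}, we find
\[
\frac{\alpha T^2h}2\le\delta\le2404\Big(\lambda T+\frac1{\lambda T}\Big)\Delta .
\]
Since $T^{-2}=16(K+\alpha)$, it follows that $\Delta\ge\Lambda Th$. Thus $H(T)\le e^{-\Lambda T}H(0)$. Time translates of entropy solutions are entropy solutions, and $H$ is nonincreasing. Iteration gives $H(t)\le e^{-\Lambda(t-T)}H(0)$, and $e^{\Lambda T}\le2$.
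\end{proof}

\section{Estimates for non-Maxwellian collision kernels}\label{sec:hard}

\subsection{Comparison of friction and dissipation}

When $\gamma>0$ the friction is no longer a function of the mean velocity. It is nevertheless controlled by the dissipation.

\begin{propo}\label{prop:friction}
Let $0\le\gamma\le2$. There is $C=C(d,B)$ such that every probability density $g$ with $D=D(g)<\infty$ satisfies
\begin{equation}\label{eq:friction}
\Big|\int vg\dd v\Big|\le CD^{1/p},\qquad |F(g)|\le C\big(D^{1/2}+D^{1-1/p}\big).
\end{equation}
\end{propo}

\begin{proof}
We first show that
\begin{equation}\label{eq:moment}
\int\jp v^pg\dd v\le C(1+D).
\end{equation}
By Theorem \ref{th:BCL}, $g$ has finite entropy, so $\int\jp v^\gamma g<\infty$. The invariance of $\mathfrak m$ and Young's inequality give, for every bounded $s=s(v,v')\ge0$,
\[
D=\int\Big(k\log\frac k{k'}-k+k'\Big)\dd\mathfrak m\ge\int\big(sk-(e^s-1)k'\big)\dd\mathfrak m .
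\]
Take $s=\min\{\frac14(|v|^2-|v'|^2)_+,N\}$. In the second term we exchange primed and unprimed variables and use $|v'|^2-|v|^2\le|v_*|^2$. That term is then at most
\[
\int Bg(v)M(v_*)e^{|v_*|^2/4}\dd n\dd v_*\dd v\le C\int\jp v^\gamma g .
\]
For the first term, observe that if $|v_*|\le1$ then
\[
|v|^2-|v'|^2=(v\cdot n)^2-(v_*\cdot n)^2\ge\tfrac12|q|^2\xi^2-2 .
\]
Letting $N\to\infty$ and using $\lambda_b>0$, we obtain $D\ge\int(c|v|^p-C\jp v^\gamma)g$ with $c>0$. This implies \eqref{eq:moment}.

If $D\ge1$, both bounds in \eqref{eq:friction} follow from \eqref{eq:moment} and H\"older's inequality, because $|F(g)|\le C\int\jp v^{p-1}g$.

Suppose $D\le1$. Then $|\int vg|^2\le2H(g|M)\le2D/\lambda$, which gives the first bound. For the second, write $F(g)=\frac12\int(k-k')(v'-v)\dd\mathfrak m$. Since $4(\sqrt k-\sqrt{k'})^2\le(k-k')(\log k-\log k')$, the Cauchy--Schwarz inequality and \eqref{eq:moment} give
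\[
|F(g)|^2\le\frac D2\int k\,|v'-v|^2\dd\mathfrak m\le CD\int\jp v^pg\le CD .\qedhere
\]
\end{proof}

\subsection{Comparison of transport costs}

By \eqref{eq:friction}, the friction must be paired with the $L^p$ norm of the displacement $x-\nabla\varphi$. The Brenier map only minimizes its $L^2$ norm. The next result bridges this gap. Its use of monotonicity is related to the $L^\infty$ estimate of \cite{BJR}.

\begin{propo}\label{prop:Lp}
Let $\Omega=\R^d$ and $\gamma>0$, and assume \eqref{eq:growth}. There is $C$ such that, for all $\rho,\nu$ of finite relative entropy, the optimal map $\nabla\varphi$ from $\rho$ to $\nu$ satisfies
\[
\int|x-\nabla\varphi|^p\rho\dd x\le C\,\mathfrak h,\qquad \mathfrak h:=H(\rho|\pi)+H(\nu|\pi)+W_2^2(\rho,\nu).
\]
\end{propo}

\begin{proof}
We use the entropy inequality $\int\theta\rho\le H(\rho|\pi)+\log\int e^\theta\pi$. By \eqref{eq:growth}, it gives $\int|x|^p(\rho+\nu)\le C(1+\mathfrak h)$. This proves the claim when $\mathfrak h$ exceeds any fixed positive constant. We may therefore assume that $\mathfrak h$ is small.

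Put $z=x-\nabla\varphi(x)$ and $y=(x+\nabla\varphi(x))/2$. For two points $x,\tilde x$, the monotonicity of $\nabla\varphi$ reads $|z-\tilde z|\le2|y-\tilde y|$; this is Minty's parametrization. Hence $|z|=\zeta(y)$ for a $2$-Lipschitz function $\zeta\ge0$, which we extend to $\R^d$.

Let $\sigma$ be the law of $y$ under $\rho$. Then $\int\zeta^2\sigma\le\mathfrak h$, and $H(\sigma|\pi)\le C\mathfrak h$ by (T4). Let $E=\{\zeta>1\}$. Since $\|\sqrt\sigma-\sqrt\pi\|_{L^2}^2\le H(\sigma|\pi)$, we have
\[
\pi(E)\le2\sigma(E)+2H(\sigma|\pi)\le C\mathfrak h .
\]
For small $\mathfrak h$, the set $E$ cannot contain the unit ball. It follows that $\zeta(y)\le3+2|y|$ for all $y$.

By \eqref{eq:V}, \eqref{eq:growth} and $p>2$, there are $c_1,R_1>0$ such that
\[
y\cdot\nabla V(y)\ge V(y)-V(0)-\tfrac K2|y|^2\ge c_1|y|^p\qquad\text{for }|y|\ge R_1 .
\]
Let $s\ge s_0:=\max\{6,8R_1\}$. On the set $\{\zeta\ge s\}$ we have $|y|\ge s/4$. The map $y\mapsto y-\frac s8\frac y{|y|}$ is injective on this set and sends it into $E$. Its Jacobian is at least $2^{1-d}$, and it lowers $V$ by at least $c_1(s/8)^p$. Therefore, with $c_2=c_18^{-p}$,
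\[
\pi(\zeta\ge s)\le2^{d-1}e^{-c_2s^p}\pi(E)\qquad\text{for }s\ge s_0 .
\]
For $\theta=\frac{c_2}2\zeta^p\mathbf 1_{\{\zeta\ge s_0\}}$, this gives $\int(e^\theta-1)\pi\le C\pi(E)$. The entropy inequality then yields $\int\theta\sigma\le C\mathfrak h$. On the remaining set $\{\zeta<s_0\}$ we use $\zeta^p\le s_0^{p-2}\zeta^2$.
\end{proof}

\subsection{Application to hard-potential interactions}

\begin{theo}\label{th:hard}
Let $\gamma>0$. If $\Omega=\R^d$, assume \eqref{eq:growth}. There are $C,\Lambda>0$, depending only on $d$, $B$ and $V$, such that every entropy solution satisfies $H(t)\le Ce^{-\Lambda t}H(0)$.
\end{theo}

\begin{proof}
Inequality \eqref{eq:LSI} holds for some $\alpha>0$. On the torus this follows from the Holley--Stroock perturbation lemma. On $\R^d$ it follows from Wang's theorem \cite{Wa}, by which \eqref{eq:V} implies \eqref{eq:LSI} whenever $\int e^{a|x|^2}\pi<\infty$ for all $a>0$.

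We can thus apply Lemma \ref{lem:window}. Put $z=x-\nabla\varphi_t$. For $t\le T$, the quantities $\delta$, $\Delta$, $H_x(t)$ and $H(\nu|\pi)$ are all at most $h$. By \eqref{eq:W} and Proposition \ref{prop:Lp},
\[
\int(|z|^2+|z|^p)\rho_t\dd x\le C_1h .
\]
On the torus $z$ is bounded, and \eqref{eq:W} alone gives this bound.

By \eqref{eq:friction} and Young's inequality, for every $\kappa>0$,
\[
|F||z|\le\kappa(|z|^2+|z|^p)+C_\kappa D(g_{t,x}).
\]
Choose $\kappa=\alpha T^2/(4C_1)$, so that $\kappa C_1h\le\delta/2$. Then (b) gives
\[
\int_0^T\omega\mathcal R\le\frac\delta2+\frac{3C_\kappa}{2T}\Delta .
\]
Now \eqref{eq:window} yields $\delta\le C\Delta$, and hence $h\le C\Delta$. So $H(T)\le(1-1/C)H(0)$, and we iterate as before.
\end{proof}

\section{Some applications}\label{sec:appl}

\subsection{Convergence to equilibrium for the linear equation}

\begin{proof}[Proof of the decay statements in Theorem \ref{th:main}]
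In each case \eqref{eq:LSI} holds, so $\pi$ has moments of all orders. Suppose first that $f_0/\mu$ is bounded above and below by positive constants. By Lemma \ref{lem:exist}, $f$ is an entropy solution, and Theorem \ref{th:max} or Theorem \ref{th:hard} applies.

For a general $f_0$ of finite entropy, truncate $f_0/\mu$ at the levels $1/N$ and $N$, and normalize. These data converge to $f_0$ in $L^1$, and their entropies converge to $H(f_0|\mu)$. The corresponding solutions converge in $L^1$ at each time. Lower semicontinuity of the entropy gives \eqref{eq:ED}.
\end{proof}

\subsection{The nonlinear Boltzmann equation in a thermal bath}

Let the particles also collide with each other, through a Boltzmann operator $Q$ with an arbitrary kernel:
\begin{equation}\label{eq:nonlin}
\partial_t f+v\cdot\nabla_x f-\nabla V\cdot\nabla_v f=Q(f,f)+\LL f .
\end{equation}
The homogeneous case is treated in \cite{BCL}; see \cite{FG,EP} for inhomogeneous models of this type. At each point, $Q$ conserves mass, momentum and energy and dissipates entropy. The natural balance laws of \eqref{eq:nonlin} are therefore (a) and (b) of Definition \ref{def}. Theorems \ref{th:max} and \ref{th:hard} give the following.

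\begin{coro}
Assume that \eqref{eq:ED} holds for the linear equation. Then there are $C,\Lambda>0$, independent of $Q$, such that every solution of \eqref{eq:nonlin} satisfying Definition \ref{def} obeys $H(t)\le Ce^{-\Lambda t}H(0)$.
\end{coro}

No smallness is assumed, and no bound on the solution enters the constants. This is an a priori estimate: we do not claim that large solutions satisfying Definition \ref{def} exist. By lower semicontinuity, however, the estimate passes to any weak limit of entropy solutions whose initial entropies converge to that of the limit.

\subsection{Many particles in a thermal bath}

Consider $N$ particles with total potential $V_N$ on $\Omega^N$, each colliding with the bath. The collision operator is $\sum_i\LL_i$, where $\LL_i$ acts on $v_i$. Take for $\LL$ either a Maxwellian operator or Andersen's thermostat $\LL g=\lambda(M\int g-g)$.

Both operators satisfy \eqref{eq:Fmax} and $D(g)\ge\lambda H(g|M)$. By subadditivity of entropy for the product measure $M^{\otimes N}$, so does $\sum_i\LL_i$, with the same $\lambda$. Section \ref{sec:max} uses no other property of the collisions. Hence \eqref{eq:ED} holds with the constants \eqref{eq:rate}. The rate is uniform in $N$ as soon as the constants $K$ and $\alpha$ of $V_N$ are.

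\section{From entropy decay to logarithmic Sobolev inequalities}\label{sec:nec}

The following proposition completes the proof of Theorem \ref{th:main}. On the torus there is nothing to prove, since \eqref{eq:LSI} always holds there.

\begin{propo}
Let $\Omega=\R^d$ and assume \eqref{eq:ED}. Then \eqref{eq:LSI} holds for some $\alpha>0$. If $\gamma>0$, then \eqref{eq:growth} holds as well.
\end{propo}

\begin{proof}
We only use data $f_0=\rho_0M$ with $\rho_0/\pi$ bounded above and below. By Lemma \ref{lem:exist}, the continuity equation and (b) hold for them.

\emph{Step 1: tails of $\pi$.} Let $\theta$ be $1$-Lipschitz and constant outside a ball. By \eqref{eq:ED}, $\rho_t\to\pi$ in $L^1$. The first bound in \eqref{eq:friction} and H\"older's inequality give
\[
\int\theta(\rho_0-\pi)\le\int_0^\infty\!\!\int\rho|u|\dd x\dd t
\le C\sum_{i\ge0}\Big(\int_i^{i+1}\DD\Big)^{1/p}
\le C\sum_{i\ge0}H(i)^{1/p}\le CH(0)^{1/p}.
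\]
We now argue as in Marton's proof of concentration. Fix $r_0$ with $\pi(|x|>r_0)\le1/2$, and let $L>r_0$. Take $\theta=\min\{(|x|-r_0)_+,L-r_0\}$. Let $\rho_0$ be the average of $\pi$ and of $\pi$ conditioned on $\{|x|\ge L\}$. The left-hand side above is at least $(L-r_0)/4$, while $H(0)\le-\log\pi(|x|\ge L)$. Thus
\begin{equation}\label{eq:tail}
\pi(|x|\ge L)\le e^{-c(L-r_0)^p}\qquad\text{for all }L>r_0 .
\end{equation}

\emph{Step 2: growth of $V$.} Let $\gamma>0$. For $|y|\le1$, assumption \eqref{eq:V} gives
\[
V\Big(\frac{x+y}2\Big)\le\frac{V(x)}2+C\jp x^2 .
\]
The ball of centre $x/2$ and radius $1/2$ therefore has $\pi$-measure at least $c\exp(-V(x)/2-C\jp x^2)$. Comparing with \eqref{eq:tail} for $L=(|x|-1)/2$, we get $V(x)\ge c|x|^p-C\jp x^2$ for large $|x|$. Since $p>2$, this is \eqref{eq:growth}.

\emph{Step 3: the logarithmic Sobolev inequality.} By density, it suffices to treat $\rho_0$ such that $\rho_0/\pi$ is smooth, positive and constant outside a compact set. Second moments are finite by \eqref{eq:tail}. Put $I=I(\rho_0|\pi)$ and $W(t)=W_2(\rho_0,\rho_t)$. Since $H(t)\le H(0)=H_x(0)$, the second inequality in (T4) gives
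\begin{equation}\label{eq:hwi}
H_v(t)\le H_x(0)-H_x(t)\le W(t)\sqrt I+\tfrac K2W(t)^2 .
\end{equation}
By (T3) and \eqref{eq:gauss},
\[
W(t)\le\int_0^t\sqrt{2H_v}\dd s\le\int_0^t\big(\sqrt I+(1+\sqrt K)W(s)\big)\dd s .
\]
Gronwall's lemma yields $W(t)\le te^{(1+\sqrt K)t}\sqrt I$. By \eqref{eq:ED}, there is a time $t_1$, independent of $\rho_0$, at which $H_x(t_1)\le H_x(0)/2$. Then \eqref{eq:hwi} at time $t_1$ gives $H(\rho_0|\pi)\le CI$.
\end{proof}

\appendix

\section{Solutions of the linear equation}\label{sec:app}

\begin{lemme}\label{lem:exist}
Equation \eqref{eq:main} defines a semigroup of positive, mass-preserving contractions on $L^1$ that fixes $\mu$. If $f_0$ is a probability density with $c\mu\le f_0\le C\mu$ and $c>0$, then (a) and (b) of Definition \ref{def} hold. If moreover $\int\jp x^3\pi<\infty$, then (c) holds.
\end{lemme}

\begin{proof}
Since $V\ge-C\jp x^2$, the Hamiltonian flow $\Theta_t$ is complete. It preserves Lebesgue measure and $\mu$. Let $\LL_N$ be the operator with kernel $B\mathbf 1_{\{|q|\le N\}}$, which is bounded on $L^1$. The corresponding semigroup is positive, preserves mass and fixes $\mu$. In particular it preserves the bounds $c\mu\le f\le C\mu$.

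We have $\|(\LL-\LL_N)f\|_{L^1}\to0$, uniformly over $|f|\le C\mu$. By Duhamel's formula, the approximate solutions with $|f_0|\le C\mu$ converge in $C([0,T];L^1)$ to a mild solution of \eqref{eq:main}. The same estimate shows that this is the only mild solution bounded by a multiple of $\mu$. The semigroup extends to $L^1$ by density.

Assume $c\mu\le f_0\le C\mu$. Testing the equation against $\theta(t,x)$ and $\theta(t,x)v$ gives (a). The map $t\mapsto(f_t/\mu)\circ\Theta_t$ is absolutely continuous in $L^1(\mu)$, with derivative $(\LL f_t/\mu)\circ\Theta_t$, and it takes values in $[c,C]$. The chain rule gives (b), with equality.

For (c), note that $\rho\le C\pi$ and $\rho|F|\le C\pi$. It remains to show that $\int\jp x|\nabla V|\pi<\infty$ when $\Omega=\R^d$. For $|y|\le1$, assumption \eqref{eq:V} gives
\[
y\cdot\nabla V(x)\le x\cdot\nabla V(x)+V(y)-V(x)+\tfrac K2|x-y|^2 .
\]
Hence $|\nabla V|\le x\cdot\nabla V+C\jp x^2$. Multiply by $\jp x\beta(x/R)e^{-V}$, where $\beta\ge0$ is a smooth cutoff equal to $1$ near the origin, and integrate by parts. The result is at most $C\int\jp x^3\pi$, uniformly in $R$. Letting $R\to\infty$ concludes the proof.
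\end{proof}

\end{document}
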